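# A short proof of the Chen–Hu–Qin–Wang theorem on singular equivalences and the Auslander–Reiten condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Hu, Qin and Wang proved that the Auslander–Reiten condition is invariant under singular equivalences of finite-dimensional algebras that lie in a suitable chain of adjoint functors. We give a short, self-contained proof. It replaces the theory of non-negative and stable functors by one truncation of one projective resolution, and it works for all left noetherian rings.

## 1. Introduction

Rings are left noetherian, modules are left modules, and complexes are indexed cohomologically. For a ring $A$ we use the following notation.

- $D(A)$ is the derived category of all $A$-modules.
- $D^b(A)$ is the subcategory of complexes with bounded, finitely generated cohomology.
- $\operatorname{per}A$ is the subcategory of *perfect* complexes, those isomorphic to bounded complexes of finitely generated projectives.
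- $\operatorname{sg}A=D^b(A)/\operatorname{per}A$ is the singularity category.

A triangle functor $T\colon D(A)\to D(B)$ *descends* if it sends $D^b(A)$ into $D^b(B)$ and $\operatorname{per}A$ into $\operatorname{per}B$. It then induces $\overline T\colon \operatorname{sg}A\to\operatorname{sg}B$. It *induces a singular equivalence* if it descends and $\overline T$ is an equivalence.

The Auslander–Reiten condition [AR] is the following.

> **ARC($A$).** Every finitely generated $A$-module $M$ with $\operatorname{Ext}^i_A(M,M\oplus A)=0$ for all $i>0$ is projective.

**Theorem 1.** *Let $A$ and $B$ be left noetherian rings, and let $L\dashv F\dashv G\dashv H$ be adjoint triangle functors, with*
$$L,G\colon D(B)\to D(A),\qquad F,H\colon D(A)\to D(B).$$
*Suppose that $G$ induces a singular equivalence and that $HA$ is isomorphic to a bounded complex of projective modules. Then $\mathrm{ARC}(A)$ holds if and only if $\mathrm{ARC}(B)$ holds.*

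This contains the main theorem of Chen, Hu, Qin and Wang [CHQW, Theorem 1.1]. They assume that $A$ and $B$ are finite-dimensional algebras, that $H$ has a right adjoint $K$, and that $H$ preserves all bounded complexes of projectives.

### Previous work

Wei [W1] proved that derived equivalences preserve ARC. The extension in [CHQW] is proved in four steps.

1. Results of Neeman [N] and of Angeleri Hügel, Koenig, Liu and Yang [AKLY] show that the functors preserve various subcategories.
2. Suitable shifts of $F$ and $G$ are shown to be *non-negative* functors. This requires bounds that are uniform over all modules.
3. The theory of Hu and Pan [HP, §4.2, Propositions 4.8 and 5.2] attaches *stable functors* to these shifts. They act on stable categories of arbitrary modules and are compatible with the "big" singularity categories.
4. The stable functors are shown to preserve finite generation, and self-extensions are compared in the singularity categories.

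This is the simplest proof of the theorem previously known to me. The later variants in [Q] and [QXZZ] invoke its key Lemma 3.3, and [Q] also uses the Hu–Pan theory. Han, Qin and Wang [HQW] state a version for "singular equivalences of 3-adjoint type" between finite-dimensional algebras; I have not examined their proof.

### What is new

The simplification is that no functor between stable categories is needed. ARC concerns one module $M$ at a time, so we may cut a projective resolution of its image at a degree that depends on $M$. Adjunction shows at once that the resulting syzygy has no positive-degree extensions with the ring.

This removes steps 2 and 3, the big singularity categories, and the return to finitely generated modules. Step 1 becomes a few lines that need no base field, which gives the extension to noetherian rings.

Section 2 is the entire proof. It uses only projective resolutions, the calculus of fractions, and the standard fact that the perfect complexes are exactly the compact objects of $D(A)$ [K, §5.3]. Here $X$ is *compact* if $\operatorname{Hom}(X,-)$ preserves coproducts. Sections 3 and 4 are supplements: they recover the other two principal theorems of [CHQW] and test the hypotheses.

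Several ingredients are not new. Comparing self-extensions in the singularity category, once in each direction, is the idea of [CHQW]. Syzygies of complexes were used for derived invariance by Wei [W2] and by Diveris and Purin [DP]. Lemma 2 goes back to Buchweitz [B] and Orlov [O]. The compactness argument in Lemma 4(a) is from [N], and Lemma 4(b) is essentially [O, Lemma 1.2]. We prove all of these lemmas below.

## 2. The proof

An unadorned $\operatorname{Hom}$ is taken in the derived category, and $h^j$ denotes cohomology. A *resolution* of $X\in D^b(A)$ is a bounded above complex of finitely generated projectives isomorphic to $X$. The brutal truncations of a complex $P$ form a triangle
$$P^{\ge m}\to P\to P^{<m}\to P^{\ge m}[1].$$

Let $M$ be finitely generated with $\operatorname{Ext}_A^{>0}(M,A)=0$. Since $\operatorname{Ext}^i_A(M,-)$ commutes with direct sums, it vanishes on all projective modules for $i>0$. By induction on the length of $Q$,
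$$\operatorname{Hom}(M,Q)=0\quad\text{for every bounded complex $Q$ of projectives in degrees }<0. \tag{1}$$

**Lemma 2.** *Let $M,N$ be finitely generated $A$-modules with $\operatorname{Ext}_A^{>0}(M,A)=0$. For $i>0$, the natural map $\operatorname{Ext}^i_A(M,N)\to\operatorname{Hom}_{\operatorname{sg}A}(M,N[i])$ is bijective.*

*Proof.* Consider a triangle $Z\xrightarrow{s}M\xrightarrow{u}P\to Z[1]$, where $P$ is a bounded complex of finitely generated projectives. By (1), $u$ lifts to $P^{\ge0}$. Complete the lift to a triangle
$$Z'\xrightarrow{s'}M\to P^{\ge0}\to Z'[1].$$
Then $us'=0$, so $s'=st$ for some $t\colon Z'\to Z$. For degree reasons, neither $P^{\ge0}$ nor $P^{\ge0}[-1]$ has a nonzero map to $N[i]$. Hence composition with $s'$ is a bijection $\operatorname{Hom}(M,N[i])\to\operatorname{Hom}(Z',N[i])$.

Every morphism $M\to N[i]$ in $\operatorname{sg}A$ is a fraction $fs^{-1}$ with $s$ as above. Writing $ft=gs'$ gives $fs^{-1}=g$, which proves surjectivity. If $g\colon M\to N[i]$ vanishes in $\operatorname{sg}A$, then $gs=0$ for some such $s$. Hence $gs'=0$, and so $g=0$. ∎

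The next proposition is the main step.

**Proposition 3.** *Let $T\colon D(A)\to D(B)$ descend, with $\overline T$ fully faithful. Suppose that $T$ has a right adjoint $U$ such that $UB$ is isomorphic to a bounded complex of projectives. Then $\mathrm{ARC}(B)$ implies $\mathrm{ARC}(A)$.*

*Proof.* Let $M$ be finitely generated with $\operatorname{Ext}^{>0}_A(M,M\oplus A)=0$, and let $P$ be a resolution of $TM$. By (1) and the boundedness of $TM$, we can choose $n$ with
$$\operatorname{Hom}(M,UB[j])=0\quad\text{and}\quad h^{-j}(P)=0\qquad\text{for all }j>n.$$
Put $N=\operatorname{coker}(P^{-n-1}\to P^{-n})$. Then $\cdots\to P^{-n-1}\to P^{-n}$ is a projective resolution of $N$. Since $P^{>-n}$ is perfect, $TM\cong N[n]$ in $\operatorname{sg}B$.

For $i>0$, this resolution and the adjunction give
$$\operatorname{Ext}^i_B(N,B)\cong\operatorname{Hom}(TM,B[n+i])\cong\operatorname{Hom}(M,UB[n+i])=0.$$
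So Lemma 2 applies to $N$ as well as to $M$. As $\overline T$ is fully faithful, for $i>0$ we get
$$\operatorname{Ext}^i_B(N,N)\cong\operatorname{Hom}_{\operatorname{sg}B}(N,N[i])\cong\operatorname{Hom}_{\operatorname{sg}A}(M,M[i])\cong\operatorname{Ext}^i_A(M,M)=0.$$

By $\mathrm{ARC}(B)$, the module $N$ is projective. Thus $\overline TM=0$, and so $M=0$ in $\operatorname{sg}A$. By Lemma 2, $\operatorname{Ext}^1_A(M,-)$ vanishes on finitely generated modules. Hence $M$ is projective. ∎

It remains to check that the proposition applies to $F$.

**Lemma 4.**

(a) *In any chain $L\dashv F\dashv G\dashv H$ of triangle functors with $F\colon D(A)\to D(B)$, the functor $F$ descends.*

(b) *If $F\dashv G$ and both descend, then $\overline F\dashv\overline G$. If moreover $F$ or $G$ is fully faithful, so is the functor it induces.*

*Proof.* (a) Being left adjoints, $F$ and $G$ preserve coproducts. By adjunction, their left adjoints $L$ and $F$ preserve compact objects. So $LB$ is perfect and $F$ preserves perfect complexes.

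Let $P$ be a resolution of an object of $D^b(A)$. There is a natural isomorphism
$$h^j(FP)\cong\operatorname{Hom}(LB,P[j]).$$
Since $LB$ is perfect, the right side vanishes for $|j|\gg0$, and for fixed $j$ it involves only finitely many terms of $P$. Thus the $B$-linear map $h^j(F(P^{\ge m}))\to h^j(FP)$ is bijective for $m\ll0$. Its source is finitely generated because $F(P^{\ge m})$ is perfect. Hence $FP\in D^b(B)$.

(b) A transformation that is natural for a morphism is also natural for its inverse. So the unit and counit pass to the Verdier quotients, where they still satisfy the triangle identities. If the unit or counit is invertible, it stays invertible. ∎

**Proof of Theorem 1.** Proposition 3, applied to $G\dashv H$, shows that $\mathrm{ARC}(A)$ implies $\mathrm{ARC}(B)$.

By Lemma 4, $F$ descends and $\overline F$ is left adjoint to the equivalence $\overline G$. So $\overline F$ is an equivalence. Also $GB$ is perfect, since $G$ descends. Proposition 3, applied to $F\dashv G$, shows that $\mathrm{ARC}(B)$ implies $\mathrm{ARC}(A)$. ∎

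**Remark.** The hypothesis on $UB$ was used only to obtain $\operatorname{Hom}(M,UB[j])=0$ for $j\gg0$. The objects with this vanishing property form a thick subcategory containing all projective and all injective modules. So Theorem 1 still holds if $HA$ merely lies in the thick subcategory of $D(B)$ generated by the projective and the injective modules.

## 3. Tensor functors and ladders

In this section and the next, all rings are finite-dimensional algebras over a field $k$.

**Corollary 5** ([CHQW, Theorem 1.3]). *Let $X$ be a complex of $B$-$A$-bimodules that is perfect on each side. Suppose that $Y=\mathbf{R}\!\operatorname{Hom}_B(X,B)$ is perfect over $A$ and that $X\otimes^{\mathbf L}_A-$ induces a singular equivalence. Then $\mathrm{ARC}(B)$ implies $\mathrm{ARC}(A)$. The converse holds if $\mathbf{R}\!\operatorname{Hom}_A(Y,A)$ is perfect over $B$.*

*Proof.* The right adjoint $U=\mathbf{R}\!\operatorname{Hom}_B(X,-)$ satisfies $UB=Y$, so Proposition 3 gives the first claim.

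The functor $U$ preserves $D^b$ because ${}_BX$ is perfect, and it preserves perfect complexes because ${}_AY$ is perfect. By Lemma 4(b), $\overline U$ is an equivalence. Moreover $U\cong Y\otimes^{\mathbf L}_B-$ has the right adjoint $\mathbf{R}\!\operatorname{Hom}_A(Y,-)$. Proposition 3, applied to $U$, gives the converse. ∎

A *ladder of height $r$* with middle term $D(A)$ and outer terms $D(B)$, $D(C)$ consists of $r+2$ rows of functors, any three consecutive rows forming a recollement [AKLY]. On each side it gives a chain $T_1\dashv\dots\dashv T_{r+2}$ in which the functors pointing to $D(A)$ are fully faithful.

**Corollary 6** ([CHQW, Theorem 1.2]).

(a) *If $r=3$ and $T_2$ on the $B$-side points to $D(A)$, then $\mathrm{ARC}(A)$ implies $\mathrm{ARC}(B)$.*

(b) *If $r=4$, then $\mathrm{ARC}(A)$ implies $\mathrm{ARC}(B)$ and $\mathrm{ARC}(C)$. If moreover $C$ has finite global dimension, then $\mathrm{ARC}(A)$ is equivalent to $\mathrm{ARC}(B)$. The same holds with $B$ and $C$ interchanged.*

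*Proof.* By Lemma 4(a), the functors $T_2,\dots,T_r$ descend. So Lemma 4(b) and Proposition 3 apply to each $T_j$ with $2\le j<r$ that points to $D(A)$. This proves (a) and the first claim of (b).

For $r=4$, let $E_B$ and $E_C$ be the two embeddings into $D(A)$ found in rows 2 and 3. The recollement in rows 2–4 gives a triangle $j_!j^*X\to X\to i_*i^*X\to$ for each $X\in D^b(A)$. Its outer terms are, in some order, $E_BX_B$ and $E_CX_C$ with $X_B\in D^b(B)$ and $X_C\in D^b(C)$.

If $C$ has finite global dimension, then $X_C$ is perfect. So the fully faithful functor $\overline{E_B}$ is essentially surjective. By adjunction, both $\overline{T_2}$ and $\overline{T_3}$ on the $B$-side are equivalences. Apply Proposition 3 to $T_2\dashv T_3$ and to $T_3\dashv T_4$. The argument is symmetric in $B$ and $C$. ∎

## 4. The role of the hypotheses

A recent preprint [OAI] announces a finite-dimensional algebra that fails ARC. Using triangular matrix algebras built from $B/\operatorname{rad}B$, Xia [X] showed that every Artin algebra $B$ is singularly equivalent to one satisfying ARC. So, granting [OAI], arbitrary singular equivalences do not preserve ARC.

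The following variant tests the two auxiliary hypotheses of Theorem 1 separately. That one-point extensions are singular equivalences is due to X.-W. Chen [C].

**Proposition 7.** *Let $B$ be a finite-dimensional algebra, let $S=B/\operatorname{rad}B$, and let*
$$A=\begin{pmatrix}k&0\\ S&B\end{pmatrix}.$$
*Then $\mathrm{ARC}(A)$ holds. There is a chain $L\dashv F\dashv G\dashv H\dashv K$ with $G\colon D(B)\to D(A)$, in which $F$ and $G$ induce singular equivalences and $G$ preserves projective modules.*

*Proof.* Put $f=\operatorname{diag}(1,0)$ and $e=1-f$, and let $G$ be restriction along $A\to A/AfA=B$. As a left $A$-module, $B\cong Ae$ is projective. So $G$ preserves projectives and descends. Its right adjoint is $H=e(-)=eA\otimes_A-$, which has the right adjoint $K=\mathbf{R}\!\operatorname{Hom}_B(eA,-)$. The unit $\mathrm{id}\to HG$ is invertible, so $G$ is fully faithful.

The right module $AfA$ is a direct sum of copies of $fA$, so $B_A$ is perfect. Hence the left adjoint $F=B\otimes_A^{\mathbf L}-$ of $G$ has the left adjoint $L=\mathbf{R}\!\operatorname{Hom}_{A^{\rm op}}(B,A)\otimes_B^{\mathbf L}-$. By Lemma 4, $F$ descends and $\overline G$ is fully faithful.

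Since $f\operatorname{rad}A=0$, the kernel $\Omega M$ of the projective cover of a finitely generated $A$-module $M$ equals $GN$ for some $B$-module $N$. By truncation, as in Proposition 3, every object of $\operatorname{sg}A$ is isomorphic to a shift of a module. Since $M\cong GN[1]$ in $\operatorname{sg}A$, the functor $\overline G$ is an equivalence. So is its adjoint $\overline F$.

Finally, suppose that $\operatorname{Ext}_A^{>0}(M,A)=0$. Since $HA=S\oplus B$,
$$\operatorname{Ext}^1_B(N,S\oplus B)\cong\operatorname{Ext}^1_A(GN,A)\cong\operatorname{Ext}^2_A(M,A)=0.$$
Every simple $B$-module is a summand of $S$, so $N$ is projective. Then $\Omega M$ is projective, so $\operatorname{Ext}^1_A(M,\Omega M)=0$ and $M$ is projective. ∎

Suppose now that $B$ is any finite-dimensional algebra failing ARC. Then the conclusion of Theorem 1 fails for $A$ and $B$, with two consequences.

- The condition on $HA$ cannot be dropped: the chain $L\dashv F\dashv G\dashv H$ satisfies all the other hypotheses.
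- The leftmost adjoint cannot be dropped: interchange $A$ and $B$, and let $L\dashv F\dashv G$ play the role of $F\dashv G\dashv H$. All the other hypotheses then hold.

None of the numbered results above depends on [OAI].

## References

[AKLY] L. Angeleri Hügel, S. Koenig, Q. Liu, D. Yang, *Ladders and simplicity of derived module categories*, J. Algebra 472 (2017).

[AR] M. Auslander, I. Reiten, *On a generalized version of the Nakayama conjecture*, Proc. Amer. Math. Soc. 52 (1975), 69–74.

[B] R.-O. Buchweitz, *Maximal Cohen–Macaulay Modules and Tate Cohomology*, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021 (manuscript, 1986).

[C] X.-W. Chen, *The singularity category of an algebra with radical square zero*, Doc. Math. 16 (2011).

[CHQW] Y. Chen, W. Hu, Y. Qin, R. Wang, *Singular equivalences and Auslander–Reiten conjecture*, J. Algebra 623 (2023); arXiv:2011.02729. Numbering follows the arXiv version.

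[DP] K. Diveris, M. Purin, *A generalization of the Auslander–Reiten conjecture for the bounded derived category*, arXiv:1109.6072.

[HP] W. Hu, S. Pan, *Stable functors of derived equivalences and Gorenstein projective modules*, Math. Nachr. 290 (2017); arXiv:1512.06522.

[HQW] Y. Han, Y. Qin, X. Wang, *Singular equivalences of $n$-adjoint type and standard eventually homological isomorphisms*, arXiv:2609.03365.

[K] B. Keller, *Deriving DG categories*, Ann. Sci. École Norm. Sup. (4) 27 (1994), 63–102.

[N] A. Neeman, *The Grothendieck duality theorem via Bousfield's techniques and Brown representability*, J. Amer. Math. Soc. 9 (1996), 205–236.

[O] D. Orlov, *Triangulated categories of singularities and D-branes in Landau–Ginzburg models*, Proc. Steklov Inst. Math. 246 (2004).

[OAI] OpenAI, *An explicit counterexample to the Auslander–Reiten conjecture*, preprint, September 2026, github.com/openai/math.

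[Q] Y. Qin, *Eventually homological isomorphisms and Gorenstein projective modules*, arXiv:2203.09211.

[QXZZ] Y. Qin, X. Xu, J. Zhang, G. Zhou, *Categorical properties and homological conjectures for bounded extensions of algebras*, arXiv:2407.21480.

[W1] J. Wei, *Tilting complexes and Auslander–Reiten conjecture*, Math. Z. 272 (2012).

[W2] J. Wei, *Derived categories and syzygies*, arXiv:1109.6226.

[X] W. Xia, *Global obstruction property and its applications*, arXiv:2610.12583.
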